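\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sm}{\setminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE HUANG--ZAITSEV}
\centerline{\bf NON-EMBEDDABILITY THEOREM}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Huang and Zaitsev proved that a connected minimal real-algebraic
hypersurface with a Kohn--Nirenberg point admits no nonconstant local
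holomorphic map into a compact real-algebraic set with local
holomorphic supporting functions. We give a short proof based on
linear algebra over fields of meromorphic germs. It uses no
algebraicity theorem, no monodromy argument and no extension theorem
for CR functions, and it applies to real-analytic hypersurfaces as
well.
\end{abstract}

\section{Introduction}

The question behind this note is the following:

\smallskip
{\em How can a single point of a real hypersurface $M$ prevent every
open piece of $M$, however far from that point, from being mapped
holomorphically into a sphere or a similar compact target?}
\smallskip

We say that $F$ {\em sends an open piece of $M$ into $M'$} if $F$ is
holomorphic on a connected open set $D$ meeting $M$ and
$F(D\cap M)\subset M'$. Forstneri\v c \cite{Fo1} and Faran \cite{Fa}
found that a strongly pseudoconvex real-analytic hypersurface need not
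embed into any sphere, even locally. On the other hand, Webster
\cite{We} embedded every Levi-nondegenerate real-algebraic hypersurface
into a hyperquadric of some signature. The general non-embeddability
theorem of Huang and Zaitsev \cite[Theorem 3.6]{HZ} shows that, for
real-algebraic $M$, one point of the kind discovered by Kohn and
Nirenberg \cite{KN} excludes a large class of compact targets,
including all spheres. Huang, Li and Xiao \cite{HLX} later applied it
to compact strongly pseudoconvex hypersurfaces.

The proof in \cite{HZ} first shows that $F$ is algebraic, using the
theorems of Diederich--Forn\ae ss \cite{DF}, Zaitsev \cite{Za} and
Coupet--Meylan--Sukhov \cite{CMS}. A study of loops around the branch
locus then shows that all local branches of $F$ send $M$ into $M'$.
The branches are proved to be bounded, and Tr\'epreau's theorem
\cite{Tr} is used to reach a contradiction.

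The continuation results closest to ours are due to Shafikov and Verma
\cite[Theorem 1.3]{SV}; see also Ivashkovich \cite[Theorem 6.1]{Iv}.
They continue a map from a minimal real-analytic hypersurface into a
smooth compact real-algebraic hypersurface as a correspondence. The
method of \cite{SV} is to reflect the graph twice along Segre
varieties, an idea with antecedents in \cite{Fo2,Za}. The analyticity
of the second reflection takes a substantial argument with fibre
dimensions and proper mappings, and the continuation along $M$ uses
families of ellipsoids around CR curves. For maps into spheres, Mir and
Zaitsev \cite{MZ} obtain extension to a neighborhood independent of the
map by means of iterated Segre mappings.

We keep the double reflection but apply it to linear subspaces. As in
Webster's embedding, the equation of the target is written as a
Hermitian form in the monomials of $F$. A reflection is then an
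orthogonal complement, and Cramer's rule computes it. Four such
complements, taken through one auxiliary point, extend the double
complement to a fixed neighborhood (Proposition~\ref{ext}). This single
step replaces both the algebraicity theorem and the study of loops. At
the end we sum a supporting function over the branches, as in
\cite{HZ}, and the contradiction comes from the openness of
$\tau\mapsto\tau^k$. The result is Theorem~\ref{main} below. Its proof
uses only textbook facts, and none of the results just mentioned.

\section{Hypersurfaces with a Kohn--Nirenberg point}

Throughout, $M\subset\C^n$, $n>1$, is a smooth real-analytic
hypersurface. It is {\em minimal} if it contains no germ of a complex
hypersurface. A {\em real-algebraic set} is the common zero set of
finitely many real polynomials. The next two definitions are those of
\cite{HZ}.

\begin{defn}
$M$ has the {\em Kohn--Nirenberg property} at $p\in M$ if, whenever
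$g\not\equiv0$ is holomorphic near $p$ and $g(p)=0$, the set
$\cZ=\{g=0\}$ has smooth points $y\in M$ arbitrarily close to $p$ with
$T_y\cZ+T_yM=\C^n$.
\end{defn}

\begin{defn}
A set $M'\subset\C^N$ has {\em local holomorphic supporting functions}
if for every $q\in M'$ some holomorphic function $h$ near $q$ satisfies
$h(q)=0$ and $\Im h<0$ at all other points of $M'$ near $q$.
\end{defn}

\begin{exa}
The hypersurface $\Im z_2=|z_1|^8+\frac{15}{7}|z_1|^2\Re z_1^6$ has the
Kohn--Nirenberg property at the origin \cite{KN}. Strongly pseudoconvex
hypersurfaces have local holomorphic supporting functions.
\end{exa}

\begin{thm}\label{main}
Let $M\subset\C^n$ be a connected minimal real-analytic hypersurface
with the Kohn--Nirenberg property at one of its points. Let
$M'\subset\C^N$ be a compact, relatively open subset of a
real-algebraic set $Z$, and assume that $M'$ has local holomorphic
supporting functions. If $F$ sends an open piece of $M$ into $M'$, then
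$F$ is constant.
\end{thm}

Theorem 3.6 of \cite{HZ} is the case where $M$ is real-algebraic and
$M'=Z$. Our statement also allows $M'$ to be a compact connected
component of $Z$.

We shall use three standard facts on complex analytic sets (see, for
instance, \cite[Chapter 1]{Ch}). For $X\subset\C^n\times\C^N$, write
$X_y=\{w:(y,w)\in X\}$.

\begin{enumerate}
\item[(A)] A compact analytic subset of $\C^N$ is finite.
\item[(B)] (Curve selection.) If $X$ is an irreducible analytic set and
$X'$ is a proper analytic subset, then each point of $X$ is the center
$\gamma(0)$ of a holomorphic disc $\gamma$ in $X$ with
$\gamma(t)\notin X'$ for $t\ne0$.
\item[(C)] Let $U\subset\C^n$ be open, let $X\subset U\times\C^N$ be
analytic of pure dimension at least $n$, and let $q$ be an isolated
point of $X_y$. Then $\dim X=n$, and there are arbitrarily small balls
$V\ni y$ and $V'\ni q$ such that $X\cap(V\times V')\to V$ is proper and
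onto, with $(y,q)$ the only point over $y$. Outside a proper analytic
subset of $V$, the set $X\cap(V\times V')$ is locally the disjoint union
of the graphs of holomorphic maps $F_1,\dots,F_m$, called its
{\em branches}.
\end{enumerate}

Recall also that a holomorphic function vanishing on an open piece of
$M$ is zero. Thus proper analytic subsets meet $M$ in nowhere dense
sets.

\section{Reflection of subspaces along Segre varieties}\label{refl}

Fix $p\in M$ and choose coordinates $z=(z',z_n)$ with $p=0$ and a real
analytic defining function $\rho(z,\bar z)$ with
$\partial\rho/\partial z_n(0)\neq0$. On a small polydisc $W$ about $0$
we have the Segre varieties and the complexification of $M$,
$$
Q_\zeta=\{z\in W:\rho(z,\bar\zeta)=0\},\qquad
\cM=\{(z,\zeta)\in W\times W:z\in Q_\zeta\}.
$$
Since $\rho$ is real, $z\in Q_\zeta$ if and only if $\zeta\in Q_z$.
Also $z\in Q_z$ if and only if $z\in M$. We choose $W$ and a smaller
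neighborhood $W_0$ of $0$ so that $\partial\rho/\partial z_n\ne0$ on
$W\times W$ and so that, for $\zeta\in W_0$, the set $Q_\zeta$ is a
graph $z_n=\theta(z',\bar\zeta)$ over a fixed polydisc, with $\theta$
holomorphic. These $Q_\zeta$ are therefore connected. In the variables
$(z,\bar\zeta)$, the set $\cM$ is a complex manifold, and its two
projections are submersions.

Let $H$ be any Hermitian form on $\C^d$, linear in the first argument.
It may be indefinite or degenerate. Let $K_z$ denote the field of
meromorphic germs at $z$. For $(z,\zeta)\in\cM$, call $u\in K_z^d$ and
$v\in K_\zeta^d$ {\em orthogonal} if the meromorphic germ
$H(u(\cdot),v(\cdot))$ on $\cM$ at $(z,\zeta)$ is zero. This relation
is symmetric. The {\em reflection} to $\zeta$ of a $K_z$-subspace
$A\subset K_z^d$ is the $K_\zeta$-subspace
$$
A^\zeta=\{v\in K_\zeta^d: v\text{ is orthogonal to every }u\in A\}.
$$
Repeated reflections are read from left to right, so that
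$A^{\zeta\eta}=(A^\zeta)^\eta$ for $\eta\in Q_\zeta$. Reflection
reverses inclusions, and $A\subset A^{\zeta z}$. As for any orthogonal
complement, these two properties give
\begin{equation}\label{triple}
A^{\zeta z\zeta}=A^\zeta .
\end{equation}

A {\em family} on an open set is an assignment of subspaces
$z\mapsto A_z\subset K_z^d$ such that, locally, the $A_z$ are spanned
by the germs of one finite set of holomorphic maps into $\C^d$. By
clearing denominators, any subspace of $K_z^d$ is a member of a family
near $z$.

\begin{lem}\label{cramer}
Let $(z_0,\zeta_0)\in\cM$ and let $(A_z)$ be a family near $z_0$. Then
there is a family $(B_\zeta)$ near $\zeta_0$ such that
$(A_z)^\zeta=B_\zeta$ for all $(z,\zeta)\in\cM$ near $(z_0,\zeta_0)$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_k$ be holomorphic generators of $(A_z)$ near $z_0$.
Solving $\rho=0$ for $z_n$, parametrize a small neighborhood of
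$(z_0,\zeta_0)$ in $\cM$ as $(z(t,\xi),\xi)$. Here $(t,\xi)$ ranges over
a product $T\times D$ of polydiscs, $t=z'$, and $z(t,\xi)$ is
holomorphic in $(t,\bar\xi)$.

Take $\zeta\in D$ and $z=z(t_1,\zeta)$ with $t_1\in T$. A holomorphic
germ $v$ at $\zeta$ belongs to $(A_z)^\zeta$ exactly when
\begin{equation}\label{system}
H\bigl(v(\xi),u_j(z(t,\xi))\bigr)=0,\qquad j=1,\dots,k,
\end{equation}
for $(t,\xi)$ near $(t_1,\zeta)$. The left side is antiholomorphic in
$t$, so this is equivalent to \eqref{system} for all $t\in T$ and $\xi$
near $\zeta$. Clearing denominators, the same holds for meromorphic
$v$. Thus $(A_z)^\zeta$ is the solution space in $K_\zeta^d$ of a linear
system indexed by $(j,t)$. The system does not depend on $(z,\zeta)$,
and its coefficients are holomorphic functions of $\xi\in D$.

Choose a minor of largest size that is not identically zero on $D$. Its
germ is nonzero at every point of $D$. Hence Cramer's rule gives
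finitely many holomorphic solutions on $D$ that span the solution space
over every $K_\zeta$.
\end{proof}

\begin{lem}\label{double}
If $z\in W_0$ and $A\subset K_z^d$ is a subspace, then $A^{\zeta z}$
does not depend on $\zeta\in Q_z$.
\end{lem}

\begin{proof}
By two applications of Lemma~\ref{cramer}, $A^{\zeta z}$ is locally
constant in $\zeta$. The set $Q_z$ is connected.
\end{proof}

Minimality enters only through the next lemma. It is a version, with a
parameter, of the Segre set criterion of \cite{BER} for hypersurfaces.

\begin{lem}\label{aux}
If $M$ is minimal, there are a point $a\in W_0$, a neighborhood
$U\subset W_0$ of $0$ and a continuous map $\sigma\colon U\to W_0$ such
that $\sigma(z)\in Q_z\cap Q_a$ for all $z\in U$.
\end{lem}

\begin{proof}
For small $s,t\in\C^{n-1}$ and $z\in\C^n$, put
$$
\eta(t,z)=(t,\theta(t,\bar z)),\qquad
\varphi(s,t,z)=\theta\bigl(s,\overline{\eta(t,z)}\bigr).
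$$
Then $\eta(t,z)\in Q_z$ and $(s,\varphi(s,t,z))\in Q_{\eta(t,z)}$, and
$\varphi$ is holomorphic in $(s,\bar t,z)$.

Suppose that $\varphi(s,t,0)$ is independent of $t$. Since
$\eta(0,0)=0$, we get $\varphi(t,t,0)=\varphi(t,0,0)=\theta(t,0)$. This
says that $\eta(t,0)\in Q_{\eta(t,0)}$, that is, $\eta(t,0)\in M$ for
all small $t$. So $M$ contains the germ of $Q_0$, contrary to
minimality.

Hence $\partial\varphi/\partial\bar t\ne0$ at some point $(s_0,t_0,0)$
as close to the origin as we wish. Put $a=(s_0,\varphi(s_0,t_0,0))$. By
the implicit function theorem, the equation $\varphi(s_0,t,z)=a_n$ has
a continuous solution $t=t(z)$ near $z=0$ with $t(0)=t_0$. Then
$\sigma(z)=\eta(t(z),z)$ lies on $Q_z$, and $a\in Q_{\sigma(z)}$.
\end{proof}

From now on $M$ is minimal. We shrink $U$ so that $U$ and $M\cap U$ are
connected. Note that $U$ depends only on $M$ and $p$.

\begin{prop}\label{ext}
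Let $f=(f_1,\dots,f_d)$ be a holomorphic germ at a point $x\in M\cap U$
with $H(f(z),f(z))=0$ for $z\in M$ near $x$. After a permutation of the
coordinates of $\C^d$, there are vectors $e_1,\dots,e_r$ of meromorphic
functions on $U$ such that:
\begin{enumerate}
\item[\rm(i)] $f=f_1e_1+\dots+f_re_r$ near $x$;
\item[\rm(ii)] for every $y\in M\cap U$ and all $i,j$, the function
$H(e_i(z),e_j(\zeta))$ vanishes on $\cM$ near $(y,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A=K_xf$ and $b=\sigma(x)$. For $z\in U$, reflect $A$ along the
chain $x,b,a,\sigma(z),z$:
$$
B_z=A^{b\,a\,\sigma(z)\,z}.
$$
The subspace $A^{ba}$ is fixed and $\sigma$ is continuous, so two
applications of Lemma~\ref{cramer} show that $(B_z)$ is a family on all
of $U$. Using Lemma~\ref{double} at $b$, then \eqref{triple}, then
Lemma~\ref{double} at $x$, we find
$$
B_x=A^{babx}=A^{bxbx}=A^{bx}=A^{xx}.
$$
In particular $f\in B_x$.

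The function $H(f(z),f(z))$ vanishes on $M$, so it is a multiple of
$\rho$. Complexifying, $f$ is orthogonal to itself at $(x,x)$. Thus
$A\subset A^x$, and therefore $A^{xx}\subset A^x$. Since $A^{xx}$ is
orthogonal to $A^x$, any two elements of $B_x$ are orthogonal.

Let $r=\dim B_x$, and permute coordinates so that projection to the
first $r$ coordinates is an isomorphism $B_x\to K_x^r$. Whether this
holds at a point $z$ depends only on which minors of a local system of
generators vanish identically. As $U$ is connected, it holds at every
$z\in U$. Let $e_1,\dots,e_r$ be the basis of $B_z$ that projects to
the standard basis. It is unique and is given locally by Cramer's rule,
so each $e_i$ is meromorphic on $U$. Now (i) follows from $f\in B_x$.
The meromorphic function $H(e_i(z),e_j(\zeta))$ vanishes near $(x,x)$,
hence on the component of $\cM\cap(U\times U)$ through $(x,x)$. That
component contains the connected set $\{(y,y):y\in M\cap U\}$, which
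gives (ii).
\end{proof}

\section{Maps into compact real-algebraic sets}

We keep $p$ and $U$ as in \S\ref{refl}, and let $M'$ be a compact,
relatively open subset of a real-algebraic set $Z\subset\C^N$. The
following is the form of the Shafikov--Verma continuation theorem that
we need.

\begin{prop}\label{corr}
Let $F$ be holomorphic near $x\in M\cap U$ and send $M$ into $M'$. Then
the graph of $F$ near $x$ lies in an irreducible $n$-dimensional
analytic set $X\subset U\times\C^N$ with the following property. For
every $y\in M\cap U$ there are $q\in M'$ and arbitrarily small balls
$V\ni y$, $V'\ni q$ as in {\rm(C)} such that all branches of
$X\cap(V\times V')$ send $M$ into $M'$. If $F$ is not constant, then no
branch is constant.
\end{prop}

\begin{proof}
Taking a sum of squares, write $Z$ as the zero set of a single real
polynomial $R(w,\bar w)$. Let $\nu(w)\in\C^d$ list the monomials in $w$
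of degree at most $\deg R$. The coefficients of $R$ define a Hermitian
form $H$ with
$$
R(w,\bar w)=H(\nu(w),\nu(w)).
$$
Apply Proposition~\ref{ext} to $f=\nu\circ F$, and let $S\subset U$ be
the union of the polar sets of the $e_i$. Let $Y$ consist of
$S\times\C^N$ together with the points $(z,w)\in(U\sm S)\times\C^N$
satisfying
\begin{equation}\label{Y}
\nu(w)-\sum_{i=1}^r\nu_i(w)e_i(z)=0 .
\end{equation}
Locally the $e_i$ have a common denominator $\delta$ with zero set $S$,
and $Y$ is defined by \eqref{Y} multiplied by $\delta^2$. So $Y$ is
analytic in $U\times\C^N$. By (i), it contains the graph of $F$ over a
small ball about $x$. Let $X$ be an irreducible component of $Y$
containing that graph.

We claim that
\begin{equation}\label{fibre}
X_y\subset Z\qquad\text{for every }y\in M\cap U.
\end{equation}
Let $q\in X_y$. The part of $X$ over $S\cup Q_y$ is a proper analytic
subset, since it does not contain the graph of $F$. By (B), there is a
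holomorphic disc $(z(t),w(t))$ in $X$ with center $(y,q)$ and
$z(t)\notin S\cup Q_y$ for $t\ne0$. The function
$s\mapsto\rho(z(s),\bar y)$ thus has an isolated zero at $s=0$. By
Hurwitz's theorem, for small $t\ne0$ there is $s=s(t)$, tending to $0$
with $t$, such that $z(s)\in Q_{z(t)}$. Here $s\ne0$, because
$y\notin Q_{z(t)}$. So neither $z(s)$ nor $z(t)$ lies in $S$, and
\eqref{Y} together with (ii) gives
$$
H\bigl(\nu(w(s)),\nu(w(t))\bigr)=0 .
$$
Letting $t\to0$, we get $R(q,\bar q)=0$. This proves \eqref{fibre}.

Let $E$ be the set of $y\in M\cap U$ for which $X_y$ meets $M'$. It
contains $x$, and it is closed in $M\cap U$ because $M'$ is compact.
Take $y\in E$ and $q\in X_y\cap M'$. By \eqref{fibre}, the compact set
$X_y\cap M'$ is open in $X_y$. It is therefore an analytic set, and is
finite by (A). Hence $q$ is isolated in $X_y$. Now (C) shows that
$\dim X=n$ and provides $V$ and $V'$, which we take so small that
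$Z\cap V'\subset M'$. For $z\in M\cap V$, the set $X_z\cap V'$ is
nonempty and, by \eqref{fibre}, lies in $M'$. So the branches send $M$
into $M'$, and $E$ is open. By connectedness, $E=M\cap U$.

Finally, if a branch equals a constant $c$, then irreducibility gives
$X=U\times\{c\}$, and $F\equiv c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the set of points of $M$ at which some nonconstant
holomorphic germ sends $M$ into $M'$, and suppose that $G$ is nonempty.
If $p\in M$ lies in the closure of $G$, its neighborhood $U$ contains a
point $x\in G$. The branches in Proposition~\ref{corr} then show that
$G$ is dense in $M\cap U$. Thus the closure of $G$ in $M$ is open, and
so equals $M$.

We may therefore apply Proposition~\ref{corr} to a nonconstant germ,
taking for $y=p$ a point with the Kohn--Nirenberg property. Let $h$ be a
supporting function for $M'$ at the resulting point $q$. Take $V'$ so
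small that $h$ is bounded and holomorphic on $V'$ and $\Im h<0$ on
$(M'\cap V')\sm\{q\}$. With $F_1,\dots,F_m$ the branches, put
$$
g=h\circ F_1+\dots+h\circ F_m .
$$
This function is single-valued, holomorphic and bounded outside a
proper analytic subset of $V$, so it extends holomorphically to $V$.
All branches tend to $q$ as $z\to p$, and hence $g(p)=0$. They send $M$
into $M'$, so by continuity
\begin{equation}\label{sign}
\Im g\le0\quad\text{on }M\cap V.
\end{equation}
As $F_1$ is not constant, it differs from $q$ at some point of $M$, and
there $\Im g<0$. Thus $g\not\equiv0$.

By the Kohn--Nirenberg property, $\{g=0\}$ meets $M$ transversally at a
smooth point $y_0\in V$. Near $y_0$ we can write $g=\tau^k$, where
$k\geq1$ and $\tau$ is holomorphic with $\tau(y_0)=0$ and
$d\tau(y_0)\ne0$. Transversality means that $\tau|_M\colon M\to\C$ is a
submersion at $y_0$. So $\tau|_M$, and with it $g|_M$, takes every value
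in a neighborhood of $0\in\C$. This contradicts \eqref{sign}.
\end{proof}

\begin{rem}
In \cite{HZ} the Kohn--Nirenberg property is used twice, the first time
to bound the branches. Here \eqref{fibre} holds even over the poles of
the $e_i$, which makes that first use unnecessary.
\end{rem}

\section{An open problem}

The algebraicity of the target is used only to write its equation as a
Hermitian form in finitely many holomorphic functions. Our argument
does not decide whether it can be dropped.

\medskip
{\bf Question:} {\em Does Theorem~\ref{main} remain true when $M'$ is a
compact real-analytic set with local holomorphic supporting functions?}

\end{document}
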